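\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Om{\Omega}
\def\pa{\partial}
\def\ep{\varepsilon}
\def\cR{\mathcal R}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cL{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Serrin's problem in spaces of decreasing curvature]{Serrin's problem in rotationally symmetric spaces of decreasing curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Overdetermined PDE, Rotationally symmetric spaces, Moving planes, Two-point maximum principle.}
\subjclass{Primary 35N25, 35R01; Secondary 35B06, 53C24.}

\begin{document}

\begin{abstract}
We consider Serrin's overdetermined problem for metrics $dr^2+h^2g_{S^{n-1}}$ with $\dot h>0$ and nonincreasing radial curvature. We prove that, in every dimension and for every locally Lipschitz nonlinearity, positive solutions exist only on geodesic balls. We also prove the corresponding Gidas--Ni--Nirenberg theorem. The proof extends the method of moving planes to these spaces, although in general they have no isometry moving the pole. In dimension two our curvature assumption is also necessary for rigidity in the class of equations considered.
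\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The subject of this paper is the overdetermined problem
\begin{equation}\label{pb}
\begin{cases}
\Delta u+f(r,u)=0,\quad u>0 & \text{in }\Om\,,\\
u=0 & \text{on }\pa\Om\,,\\
u_\nu=-c(r) & \text{on }\pa\Om\,,
\end{cases}
\end{equation}
in a \emph{rotationally symmetric space}. By this we mean an open ball $B\subseteq\R^n$, $n\ge2$, with center $O$ and radius $\bar r\le\infty$, carrying a smooth metric
$$
g=dr^2+h(r)^2g_{S^{n-1}}\,,\qquad \dot h>0\,.
$$
Here $\nu$ is the outward normal. The main case is $f=f(u)$ with $c$ constant.

In the Euclidean space Serrin \cite{Se} proved that in this case $\Om$ is a ball, and Gidas, Ni and Nirenberg \cite{GNN} proved that positive solutions of the Dirichlet problem in a ball are radial. Both proofs use the method of moving planes. Molzon \cite{Mo} and Kumaresan and Prajapat \cite{KP} carried the method over to the hyperbolic space and to the hemisphere. On the whole sphere, where $\dot h$ changes sign, Serrin's theorem is false (see \cite{FMW}).

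Moving planes require isometric reflections in all directions and positions, and these exist only in constant curvature. Work in variable curvature has therefore mostly followed the integral approach of Weinberger \cite{We}. Ciraolo and Vezzoni \cite{CV} derived integral identities for the equation $\Delta u=n\dot h$ in any rotationally symmetric space. They deduced rigidity in the hemisphere and asked about the hyperbolic case. Later results \cite{Ro,FR,FRS} treat special nonlinearities under a lower Ricci bound and compatibility conditions. Greco, Lucia and Sicbaldi \cite{GLS} use comparison with radial solutions, for $f=f(r)$ and $O\in\Om$, under sign conditions relating $f$, $c$ and $h$. For the Dirichlet problem, radial symmetry of semistable solutions is proved in \cite{CS}. By contrast, for the companion problem of constant mean curvature hypersurfaces, Brendle \cite{Br} obtained rigidity from a monotonicity condition on the curvature alone.

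The aim of this paper is to prove a theorem of this last kind for \eqref{pb}. Let
$$
K=-\ddot h/h
$$
be the radial curvature. We always assume that $f$ is locally Lipschitz and nonincreasing in $r$, and that $c$ is positive and nondecreasing. No sign or growth condition is imposed on $f$.

\begin{theorem}\label{main}
Let $(B,g)$ be a rotationally symmetric space with $K$ nonincreasing, and let $\Om$ be a $C^2$ domain with compact closure in $B$. Assume that \eqref{pb} has a solution $u\in C^2(\bar\Om)$. Then $\Om$ is a geodesic ball and $u$ is a strictly decreasing function of the distance from its center. Moreover, either the center is $O$, or $g$ has constant sectional curvature in $\Om$.
\end{theorem}

Nothing is assumed on the position or the topology of $\Om$. Besides the three space forms, the theorem covers paraboloids of revolution, the cigar $h=\tanh r$, and spaces of unbounded negative curvature such as $h=re^{r^2}$. To our knowledge it is new even for $f\equiv1$ and $c$ constant on a paraboloid in $\R^3$. Taking $f=n\dot h$ and changing the sign of $u$, it extends the main result of \cite{CV} to all spaces in which $K$ is nonnegative and nonincreasing.

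\begin{theorem}\label{gnn}
Let $(B,g)$ be as in Theorem \ref{main} and let $B_R=\{r<R\}$, $R<\bar r$. If $u\in C^2(\bar B_R)$ is a positive solution of $\Delta u+f(r,u)=0$ in $B_R$ vanishing on $\pa B_R$, then $u$ is a strictly decreasing function of $r$.
\end{theorem}

We prove both theorems for the more general fully nonlinear equations \eqref{F}. The next result shows that the monotonicity assumptions cannot be dropped, and it answers the question of \cite{CV} in the negative.

\begin{theorem}\label{sharp}
{\rm(i)} Let $(B,g)$ be a rotationally symmetric space whose scalar curvature $S$ satisfies $\dot S(r_0)>0$ for some $r_0>0$. Then, for some decreasing $f=f(r)$ and some constant $c$, problem \eqref{pb} is solvable in a domain which does not contain $O$ and in which the curvature is not constant. In particular, for $n=2$ the conclusion of Theorem \ref{main} holds for all admissible $f$ and $c$ if and only if $K$ is nonincreasing.

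{\rm(ii)} In the hyperbolic space of any dimension $n\ge2$ there are bounded domains, other than geodesic balls, in which $\Delta u=n\cosh r$ has a solution with $u=0$ and $u_\nu$ a positive constant on the boundary.
\end{theorem}

For $n\ge3$ the monotonicity of $K$ is stronger than that of $S$, and we do not decide the intermediate cases.

Our approach is to reflect in the tangent spaces. Let two geodesics of equal length leave a point of $\pa B_\lambda$ in directions which are mirror images with respect to $\pa B_\lambda$. We compare the values of $u$ at their endpoints, and we let $\lambda$ decrease. In $\R^n$ this amounts to moving all the tangent planes of $\pa B_\lambda$ at once. In variable curvature a single reflection does not preserve the equation. However, if the base point is also free to move, then at a first contact the error is an integral of the difference of the curvatures along the two geodesics, and it has the right sign. To handle conjugate points we describe the set of compared pairs as a causal future in an auxiliary Lorentzian manifold.

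The scheme of the argument is that of \cite{Se,GNN}, with the narrow domain idea of \cite{BN}. Testing a function of two points along reflected directions goes back to Kendall's coupling \cite{Ke} and to the two-point maximum principles surveyed in \cite{An}. Theorem \ref{sharp}(i) adapts the perturbation of small balls in \cite{FM}.

Section \ref{notation} fixes the notation. In section \ref{twopoint} we prove the two-point inequality, and in section \ref{general} we derive from it substitutes for the strong maximum principle and for Serrin's corner lemma. The theorems are proved in sections \ref{proofs} and \ref{examples}.

\section{Notation}\label{notation}

We write $D$ and $\nabla^2$ for the gradient and the Hessian, both on $B$ and on the Riemannian product $B\times B$. The distance is $d$, and $v_r=g(v,\pa_r)$. Dots are derivatives in $r$ and primes are derivatives along curves. The function $H=\int_0^rh$ is smooth on $B$ and $\nabla^2H=\dot h\,g$. In sections \ref{notation}--\ref{proofs}, $K$ is nonincreasing.

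A \emph{plane} is the intersection $\Sigma$ of $B$ with a $2$-dimensional linear subspace. Planes are totally geodesic, they have Gaussian curvature $K$, and every geodesic lies in one. Let $\gamma$ be a unit speed geodesic in a plane $\Sigma$ with polar coordinates $(r,\theta)$. Then $L=h^2\theta'$ is constant, and we orient $\Sigma$ so that $L\ge0$. The function $k=(H\circ\gamma)'=hr'$ satisfies
\begin{equation}\label{k}
k'=\dot h>0\,,\qquad k''=-Kk\,,\qquad k^2+L^2=h^2\,.
\end{equation}
If $n\ge3$, the sectional curvature determined by $\gamma'$ and a vector orthogonal to $\Sigma$ is
$$
K^\perp=K+(K_T-K)\frac{L^2}{h^2}\,,\qquad\text{where } K_T=\frac{1-\dot h^2}{h^2}\,.
$$
Since $1-\dot h^2=\int_0^r2Kh\dot h\ge Kh^2$, we have $K_T\ge K$. Since $\dot K_T=2(K-K_T)\dot h/h$, we get
\begin{equation}\label{Kperp}
\dot K^\perp=\Big(1-\frac{L^2}{h^2}\Big)\dot K-4(K_T-K)\frac{L^2\dot h}{h^3}\le0\qquad\text{where }h\ge L\,.
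\end{equation}

Let $\cP$ be the set of $(o,v)\in TB$ such that $o\neq O$, $v_r\ge0$ and $\exp_ov$ is defined. We set
$$
\bar v=v-2v_r\pa_r\,,\qquad \Pi(o,v)=(x,y)=(\exp_o\bar v,\exp_ov)\,,
$$
and we call $(o,v)$ a \emph{representation} of $(x,y)$. Lemma \ref{est} will show that $x$ is well defined. If $v_r>0$, we put $t=|v|$ and we denote by $\gamma_-,\gamma_+\colon[0,t]\to B$ the unit speed geodesics leaving $o$ in the directions $\bar v$ and $v$. They lie in a common plane $\Sigma$ and have the same $L$. From now on $k$ refers to $\gamma_+$, while $K_\pm$, $K_\pm^\perp$, $\theta_\pm$ are the values along $\gamma_\pm$. Let $E_\pm$ be the unit normals to $\gamma_\pm$ in $\Sigma$ such that $(\gamma_+',E_+)$ is positively and $(\gamma_-',E_-)$ negatively oriented.

Let $P\colon T_yB\to T_xB$ be the isometry given by parallel transport back along $\gamma_+$, followed by $w\mapsto\bar w$ and by parallel transport along $\gamma_-$. Thus $P\gamma_+'=\gamma_-'$ and $PE_+=E_-$. For a function $F$ on $B\times B$ and $e\in T_yB$ we define
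$$
D_PF(e)=dF(Pe,e)\,,\qquad \nabla_P^2F(e,e)=\nabla^2F\big((Pe,e),(Pe,e)\big)\,.
$$
We say that $(o,v)$ is \emph{balanced} if $K$ is constant on $\gamma_-\cup\gamma_+$ and, in the case $n\ge3$ and $L>0$, also $K_T=K$ there.

Finally, we set $z(x,y)=H(y)-H(x)$ and, for $\lambda>0$,
$$
\cR_\lambda=\{\Pi(o,v)\,:\ (o,v)\in\cP,\ v_r>0,\ r(o)\ge\lambda\}\,.
$$
These sets are invariant under $O(n)$. A representation of a pair is \emph{extremal} if $r(o)$ is as large as possible.

\section{A two-point inequality in rotationally symmetric spaces}\label{twopoint}

We start with some elementary estimates.

\begin{lemma}\label{est}
Let $\lambda>0$ and $R<\bar r$. The set of $(o,v)\in\cP$ with $r(o)\ge\lambda$ and $r(\exp_ov)\le R$ is compact, and $\Pi$ is defined on it. There is $C$ such that, at its points with $v_r>0$,
$$
d(x,y)+v_r\le Cz\,,\qquad |D_Pz|\ge C^{-1}\,.
$$
\end{lemma}

\begin{proof}
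On $[0,R]$ the function $\dot h$ lies between two positive constants. By \eqref{k}, $r$ increases along $\gamma_+$ and $t$ is bounded, which gives compactness. Continue $\gamma_+$ backwards to the time $-\tau_0\le0$ at which $k$ vanishes. The function $r\circ\gamma_+$ is even about $-\tau_0$, so $\gamma_+$ extends to $[-t-2\tau_0,t]$ inside $\bar B_R$. The orthogonal symmetry about the line $\R o$ maps $\gamma_+(-\tau)$ to $\gamma_-(\tau)$. Hence $x$ is defined,
\begin{equation}\label{E}
g(\pa_\theta,E_\pm(\tau))=k(\pm\tau)\,,\qquad g(DH,E_\pm)=\mp L\,,
\end{equation}
and, as $k(0)\le C\tau_0$,
\begin{equation}\label{zprime}
(H\circ\gamma_+-H\circ\gamma_-)'(\tau)=k(\tau)+k(-\tau)=k(\tau)-k(\tau-2\tau_0)\ge C^{-1}k(0)\,.
\end{equation}
Since $tk(0)=h(r(o))v_r$, integration gives $v_r\le Cz$. Also $d(x,y)\le Cv_r$, because $\Pi$ is smooth and $x=y$ when $v_r=0$. Finally, $|D_Pz|^2=(k(t)+k(-t))^2+4L^2$, while $k(0)^2+L^2\ge h(\lambda)^2$.
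\end{proof}

It follows that $\cR_\lambda$ is a relatively closed subset of $\{r(x)<r(y)\}$, and that each of its points has an extremal representation. Moreover $K_-\ge K_+$ and $K_-^\perp\ge K_+^\perp$. The rest of the section is devoted to the following statement.

\begin{proposition}\label{key}
Every pair with $r(x)<r(y)$ belongs to some $\cR_\lambda$. Let $(o,v)$ be an extremal representation of $(x,y)\in\cR_\lambda$, and let $N=(-\gamma_-'(t),\gamma_+'(t))$.
\begin{enumerate}
\item[(a)] $\cR_\lambda$ contains a closed smooth domain having $(x,y)$ on its boundary, with inner normal direction $N$.
\item[(b)] Let $F$ be of class $C^2$ near $(x,y)$, and assume that $F|_{\cR_\lambda}$ has a local minimum there. Then $DF=\ell N$ for some $\ell\ge0$, so that $D_PF=0$, and
$$
\nabla_P^2F\ge0\,.
$$
If $\ell>0$ and $\nabla^2_PF=0$, then $(o,v)$ is balanced.
\end{enumerate}
\end{proposition}

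On $\mathcal N=\{(x,s)\in B\times(0,\bar r): r(x)<s\}$ consider the Lorentzian metric
$$
G=-ds^2+dr^2+\frac{g_{S^{n-1}}}{h(r)^{-2}-h(s)^{-2}}=-ds^2+g+\frac{h(r)^2g-dH^2}{h(s)^2-h(r)^2}\,,
$$
time oriented by $\pa_s$. The second expression shows that $G$ is smooth at $x=O$. It also shows that causal curves, parametrized by $s$, are $1$-Lipschitz for $g$. All causal curves will be future directed. We use three standard facts (see \cite[Section 2]{Mi}):
\begin{itemize}
\item uniform limits of causal curves are causal;
\item the relation of being joined by a timelike curve is open;
\item a causal curve whose endpoints are not joined by a timelike curve is a null geodesic, up to parametrization.
\end{itemize}

Fix $\omega\in S^{n-1}$. Let $x(\tau),y(\tau)$ be curves with $r=r(x)<s=r(y)$, lying in a plane which contains the direction $\omega$. At each time rotate the plane so that $y(\tau)$ goes to $s\omega$, and let $\tilde x(\tau)$ be the image of $x(\tau)$. We call $\Gamma=(\tilde x,s)$ the \emph{projection} of the pair of curves. It satisfies
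\begin{equation}\label{proj}
-G(\Gamma',\Gamma')=|y'|^2-|x'|^2-\frac{m^2}{h(s)^2-h(r)^2}\,,\qquad m=g(\pa_\theta,y')-g(\pa_\theta,x')\,.
\end{equation}
Indeed, this is clear when $y'$ is radial, and neither side changes if the same multiple of $\pa_\theta$ is added to $x'$ and $y'$.

Let $J_\mu$ be the set of endpoints of causal curves in $\mathcal N$ issuing from the boundary point $(\mu\omega,\mu)$.

\begin{lemma}\label{causal}
Let $p=(x,s_1)\in\mathcal N$. There is a largest $\Lambda>0$ such that $p\in J_\Lambda$. Every causal curve from $(\Lambda\omega,\Lambda)$ to $p$ is a null geodesic. Moreover, $(x,s_1\omega)\in\cR_\lambda$ if and only if $\lambda\le\Lambda$.
\end{lemma}

\begin{proof}
Moving radially to $O$ and then to $x$ shows that $p\in J_\mu$ if $2\mu+r(x)\le s_1$. Let $\Lambda=\sup\{\mu:p\in J_\mu\}$. A maximizing sequence of curves subconverges to a $1$-Lipschitz curve from $(\Lambda\omega,\Lambda)$ to $p$. Along it $s-r$ is nondecreasing, and it is causal where $s-r>0$. On the initial interval where $s=r$, the angular speeds of the approximating curves tend to zero, being at most $(h(r)^{-2}-h(s)^{-2})^{1/2}$. So the limit enters $\mathcal N$ at a point $(\mu\omega,\mu)$ with $\mu\ge\Lambda$. Hence $\mu=\Lambda$ and $p\in J_\Lambda$.

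Suppose that a causal curve from $(\Lambda\omega,\Lambda)$ to $p$ is not a null geodesic. If $q$ is a point of it close enough to the start, then all points near $q$ are joined to $p$ by timelike curves. Write the arc up to $q$ in polar coordinates as $(r,\vartheta,s)$. Replace it by $(r+\ep,\tilde\vartheta,s+\ep)$, where $\tilde\vartheta$ follows the path of $\vartheta$ with speed multiplied by $1-\delta$. Since $\dot h>0$, the mean value theorem gives
$$
\frac{h(r+\ep)^{-2}-h(s+\ep)^{-2}}{h(r)^{-2}-h(s)^{-2}}\to1\quad\text{uniformly as }\ep\to0\,.
$$
So for $\ep\ll\delta\ll1$ the new arc is causal and ends near $q$. Then $p\in J_{\Lambda+\ep}$, a contradiction.

By symmetry, such a null geodesic lies over a plane containing the direction $\omega$. There the dual metric of $G$ is
$$
\big(p_r^2+h(r)^{-2}p_\theta^2\big)-\big(p_s^2+h(s)^{-2}p_\theta^2\big)\,.
$$
By Hamilton's equations, the null geodesic is the projection of two unit speed geodesics $\gamma_-,\gamma_+$ of the plane with the same constant $L=p_\theta$. Their parameter is bounded from below, since $k>0$ and $k'\ge C^{-1}$ along $\gamma_+$. At the initial time they meet at a point $o$ with $r(o)=\Lambda$. Their velocities at $o$ are distinct unit vectors with the same angular component, hence mirror images. Therefore $(x,s_1\omega)\in\cR_\Lambda$.

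Conversely, let $(o,v)$ represent $(x,s_1\omega)$. By \eqref{zprime} and \eqref{proj}, the projection of $(\gamma_-,\gamma_+)$ is a null curve issuing from $(r(o)\omega,r(o))$. Hence $r(o)\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The first assertion follows from Lemma \ref{causal}. We may assume $y\in\R_+\omega$. Let $\Gamma$ be the projection of $(\gamma_-,\gamma_+)$.

(a) Take $q\in\Gamma$ shortly before $\Gamma(t)$. Near $\Gamma(t)$, the causal future of $q$ in a convex normal neighborhood is a smooth closed domain contained in $J_{r(o)}$. By the Gauss lemma, its inner conormal at $\Gamma(t)$ is $-G(\Gamma',\cdot)=s'ds-g(\gamma_-',\cdot)$. For $\hat y$ near $y$ choose smoothly a rotation $A_{\hat y}$ with $A_{\hat y}\hat y\in\R_+\omega$ and $A_y=I$. Pull the domain back by the submersion $(\hat x,\hat y)\mapsto(A_{\hat y}\hat x,r(\hat y))$. By Lemma \ref{causal} the result lies in $\cR_\lambda$. Its inner conormal is
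$$
(\xi,\eta)\mapsto s'\eta_r-g\big(\gamma_-',\xi-Y(x)\big)\,,
$$
where $Y$ is an infinitesimal rotation with $Y(y)=\eta-\eta_r\pa_r$. The quantities $g(Y,\gamma'_\pm)$ are constant in time and agree at $o$. So the conormal equals $g(\gamma_+',\eta)-g(\gamma_-',\xi)$, as claimed.

(b) By (a), $DF=\ell N$ with $\ell\ge0$. If $\ell=0$, then $\nabla^2F$ is nonnegative on a half-space, hence everywhere. So let $\ell>0$.

\smallskip
\emph{Step 1: if $L>0$, then $\Theta=\theta_--\theta_+$ lies in $(0,\pi)$ on $(0,t]$.} The function $\Theta$ starts from $0$ and has positive derivative. Suppose that $\Theta(\tau_1)=\pi$ with $\tau_1<t$. Reflecting $\Gamma|_{[0,\tau_1]}$ in the line $\R\omega$ gives a causal curve with the same endpoints and with a corner, against Lemma \ref{causal}. If $\Theta(t)=\pi$, the same reflection gives a second extremal representation of $(x,y)$ with a different $N$. This is impossible for $\ell>0$.

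\smallskip
\emph{Step 2: a variation inside $\Sigma$.} Let $\psi(\tau)=k(\tau)-k(-\tau)$, which vanishes at $0$ and is positive for $\tau>0$. Given $\delta>0$, define $b$ by
$$
b(0)=0\,,\qquad 2b'=\delta\tau-(K_--K_+)\psi^2\,.
$$
For $\tau\in[0,t_1]$, with $t_1$ slightly larger than $t$, set
$$
x_\sigma(\tau)=\exp_{\gamma_-(\tau)}\big(\sigma\psi(\tau)E_-\big)\,,\qquad
y_\sigma(\tau)=\exp_{\gamma_+(\tau+\sigma^2b(\tau))}\big(\sigma\psi(\tau)E_+\big)\,.
$$
For every $\sigma$ these curves leave $o$ with mirror velocities. So $|y_\sigma'|^2-|x_\sigma'|^2$ and the quantity $m$ in \eqref{proj} vanish at $\tau=0$. In Fermi coordinates along $\gamma_\pm$ the metric of $\Sigma$ is $(1-K_\pm\rho^2+O(\rho^3))d\tau^2+d\rho^2$. Hence
$$
|y_\sigma'|^2-|x_\sigma'|^2=\sigma^2\big(2b'+(K_--K_+)\psi^2\big)+O(|\sigma|^3\tau)=\delta\sigma^2\tau+O(|\sigma|^3\tau)\,.
$$
At $\sigma=0$ we have $m=0$. Since $\pa_\theta$ is a Killing field, \eqref{E} gives, with $k_\pm(\tau)=k(\pm\tau)$,
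$$
\pa_\sigma m|_{\sigma=0}=(\psi'k_+-\psi k_+')-(\psi'k_--\psi k_-')=\psi'\psi-\psi\psi'=0\,.
$$
This cancellation is the reason for the choice of $\psi$, and it gives $m=O(\sigma^2\tau)$. For small $\sigma$ the function $r(y_\sigma)$ is increasing, and $r(y_\sigma)-r(x_\sigma)\ge C^{-1}\tau$ by \eqref{zprime}. By \eqref{proj} the projection of $(x_\sigma,y_\sigma)$ is causal. So Lemma \ref{causal} gives $(x_\sigma(\tau),y_\sigma(\tau))\in\cR_\lambda$ for $0<\tau\le t_1$.

\smallskip
\emph{Step 3: a variation orthogonal to $\Sigma$.} Let $n\ge3$ and $L>0$, and let $E$ be a parallel unit normal field along $\Sigma$, so that $PE=E$. For every real linear form $l$ on $\mathbb C$ there is an infinitesimal rotation $Y$ equal to $l(he^{i\theta})E$ on $\Sigma$. Killing fields are Jacobi fields, so the values $Z_\pm$ of $he^{i\theta}$ along $\gamma_\pm$ satisfy $Z_\pm''=-K_\pm^\perp Z_\pm$. Put $Z=Z_+-Z_-$ and
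$$
w=\operatorname{Im}(\bar Z_+Z_-)=|Z_+||Z_-|\sin\Theta\,,
$$
which is positive on $(0,t]$ by Step 1. Then
$$
\big(\operatorname{Im}(\bar ZZ')\big)'=\operatorname{Im}(\bar ZZ'')=(K_-^\perp-K_+^\perp)\,w\,.
$$
Choose $l(\zeta)=\operatorname{Im}(\overline{Z(t)}\,\zeta)/w(t)$. Then $Y=E$ both at $x$ and at $y$. Using $g(\nabla_YY,\gamma'_\pm)=-g(\nabla_{\gamma'_\pm}Y,Y)$ and $Z(0)=0$, we obtain at time $t$
$$
g(\nabla_YY,\gamma_+')-g(\nabla_YY,\gamma_-')=-l(Z'(t))=-\frac1{w(t)}\int_0^t(K_-^\perp-K_+^\perp)\,w\,.
$$

\smallskip
\emph{Step 4: conclusion.} Write a given $e\in T_yB$ as $a_0\gamma_+'+a_1\psi(t)E_++a_2E$. If $n=2$ or $L=0$, we choose $\Sigma$ tangent to $e$ and omit all terms containing $a_2$. Let $\Phi$ be the flow of $Y$, acting on both factors. The curve
$$
p(\sigma)=\Phi_{a_2\sigma}\big(x_{a_1\sigma}(t+a_0\sigma),\,y_{a_1\sigma}(t+a_0\sigma)\big)
$$
lies in $\cR_\lambda$ and has velocity $(Pe,e)$ at $\sigma=0$. The mixed terms in its acceleration are either multiples of $E_\pm$ or orthogonal to $\Sigma$. Hence the scalar product of the acceleration with $N$ is $2a_1^2b(t)-a_2^2\,l(Z'(t))$. From $(F\circ p)''(0)\ge0$, letting $\delta\to0$, we get
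\begin{equation}\label{gain}
\nabla_P^2F(e,e)\ge\ell a_1^2\int_0^t(K_--K_+)\psi^2+\frac{\ell a_2^2}{w(t)}\int_0^t(K_-^\perp-K_+^\perp)\,w\ \ge0\,.
\end{equation}

If $\nabla_P^2F=0$, then $K_-\equiv K_+$. The monotone function $K$ is then constant on each interval $[r(\gamma_-(\tau)),r(\gamma_+(\tau))]$, $0<\tau\le t$. These intervals are nondegenerate and vary continuously, so $K$ is constant on their union. If $n\ge3$ and $L>0$ the same holds for $K^\perp$, and \eqref{Kperp} gives $K_T=K$.
\end{proof}

\section{General results on positive solutions}\label{general}

Proposition \ref{key} controls the whole Hessian, so we can treat any equation
\begin{equation}\label{F}
\mathcal F(r,u,Du,\nabla^2u)=0
\end{equation}
with the following properties. The function $\mathcal F\colon[0,\bar r)\times\R\times\R^n\times{\rm Sym}_n\to\R$ is locally Lipschitz, nonincreasing in $r$, and invariant under orthogonal changes of frame. On bounded sets it satisfies $\mathcal F(\cdot,X+X')-\mathcal F(\cdot,X)\ge C^{-1}\operatorname{tr}X'$ for $X'\ge0$.

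Let $\Om$ be a $C^2$ domain with compact closure in $B$. Let $u\in C^2(\bar\Om)$ be a positive solution of \eqref{F} in $\Om$ vanishing on $\pa\Om$. We set
$$
W(x,y)=u(x)-u(y)\,,\qquad \cK_\lambda=\{(x,y)\in\cR_\lambda:\ y\in\bar\Om\}\,.
$$
The sets $\cK_\lambda\cap\{z\ge\delta\}$, $\delta>0$, are compact. For a large constant $C_0$, let $\mathcal M(X)=C_0^{-1}\operatorname{tr}X^+-C_0\operatorname{tr}X^-$ be Pucci's operator, and let
$$
\cL_P\beta=\mathcal M(\nabla_P^2\beta)-C_0|D_P\beta|-C_0|\beta|\,.
$$
Subtract the equations at $x$ and at $y$, written in frames related by $P$. Since $r(x)<r(y)$, we find
\begin{equation}\label{LW}
\cL_PW\le0\qquad\text{on }\cR_\lambda\cap(\Om\times\Om)\,.
\end{equation}

\begin{lemma}\label{barrier}
Let $\beta$ be of class $C^2$ and $\ep>0$. Assume that $(W-\ep\beta)|_{\cR_\lambda}$ has a local minimum at a point of $\Om\times\Om$ where $|W|\le\ep|\beta|$. Then $\cL_P\beta\le0$ there, for every extremal representation.
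\end{lemma}

\begin{proof}
By Proposition \ref{key}, $D_PW=\ep D_P\beta$ and $\nabla_P^2W\ge\ep\nabla_P^2\beta$. Hence $\ep\cL_P\beta\le\cL_PW\le0$.
\end{proof}

All our barriers have the form $\beta=\chi\,(e^{A\varphi}-a)$, with constants $a$ and $A\ge1$ and with $\chi>0$. Direct differentiation gives
\begin{equation}\label{exp}
\cL_P\beta\ge e^{A\varphi}\big(C^{-1}A^2|D_P\varphi|^2-CA\big)\qquad\text{where }|a|\le3e^{A\varphi}\,.
\end{equation}
Here $C$ depends only on $n$, $C_0$, $\min\chi$ and the $C^2$ norms of $\varphi$ and $\chi$.

In the rest of this section we assume that $u_\nu=-c(r)$ on $\pa\Om$. We extend $u$ to a $C^2$ function on $B$ which is negative outside $\bar\Om$. We also fix $\lambda>0$ and assume that
\begin{equation}\label{nonneg}
W\ge0\quad\text{on }\cK_\lambda\,.
\end{equation}
Thus on $\cK_\lambda$ we have $x\in\bar\Om$, and $x\in\Om$ whenever $y\in\Om$.

\begin{lemma}\label{hopf}
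Let $W$ vanish at $p_0=(x_0,y_0)\in\cK_\lambda$. Let $\varphi$ be a $C^2$ function with $\varphi(p_0)=0$, which is negative at all other nearby points of $\cK_\lambda$ where $W=0$ or $y\in\pa\Om$. Assume that $D_P\varphi(p_0)\ne0$ for every representation of $p_0$ with $r(o)\ge\lambda$. Then $y_0\in\pa\Om$, and for some $A,\ep>0$ we have $W\ge\ep(e^{A\varphi}-1)$ on $\cK_\lambda$ near $p_0$.
\end{lemma}

\begin{proof}
By the compactness in Lemma \ref{est}, there is a small closed neighborhood $U$ of $p_0$ such that $|D_P\varphi|$ is bounded away from zero over all extremal representations of points of $\cK_\lambda\cap U$. Let $\beta=e^{A\varphi}-1$, with $A$ so large that $\cL_P\beta>0$ at those points where $\varphi\ge0$. Since $W>0$ on the compact set $\cK_\lambda\cap\pa U\cap\{\varphi\ge0\}$, we have $W\ge\ep\beta$ on $\cK_\lambda\cap\pa U$ for small $\ep$.

At a negative minimum of $W-\ep\beta$ on $\cK_\lambda\cap U$ we would have $0\le W<\ep\beta$. Then $\varphi>0$ and $y\in\Om$, against Lemma \ref{barrier}. So $W-\ep\beta\ge0$, and $p_0$ is a minimum point. Lemma \ref{barrier} now excludes $y_0\in\Om$.
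\end{proof}

The next proposition deals with an interior contact.

\begin{proposition}\label{interior}
Assume \eqref{nonneg}. Assume also that $W>0$ on $\cK_\mu$ for all $\mu>\lambda$, and that $u_r<0$ in $\Om\cap\{r>\lambda\}$. If
$$
\mathcal Z=\{(x,y)\in\cK_\lambda:\ y\in\Om,\ W(x,y)=0\}
$$
is not empty, then $\Om$ is a geodesic ball of constant sectional curvature, and $u$ is a strictly decreasing function of the distance from its center.
\end{proposition}

\begin{proof}
Let $(o,v)$ represent a point of $\mathcal Z$, with $r(o)\ge\lambda$. Then $r(o)=\lambda$ and $(o,v)$ is extremal. By Proposition \ref{key},
\begin{equation}\label{grad}
Du(y)=-\ell\,\gamma_+'(t)\,,
\end{equation}
and $\ell>0$ since $r(y)>\lambda$. This determines $\gamma_+$, so the representation is unique. By compactness it depends continuously on the point of $\mathcal Z$. We have $W=0$, $D_PW=0$ and $\nabla_P^2W\ge0$, so \eqref{LW} gives $\nabla_P^2W=0$. Hence $(o,v)$ is balanced.

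We claim that $\Pi$ is a local diffeomorphism at $(o,v)$. The normal Jacobi operators of both $\gamma_\pm$ are $K(\lambda)\,{\rm Id}$. So reflection at $o$ and parallel transport carry Jacobi fields along $\gamma_+$ to Jacobi fields along $\gamma_-$. Neither geodesic has conjugate points, because $k$ is a positive solution of $k''+K(\lambda)k=0$ on $[0,t]$.

Consider a variation of $(o,v)$ in the kernel of $d\Pi$. Let $\xi$ be the derivative of $o$ and $\eta$ the covariant derivative of $v$. The first variation of the two equal lengths gives $g(\xi,v)=g(\xi,\bar v)$, that is $\xi_r=0$. The covariant derivative of $\bar v$ is then
$$
\bar\eta-2\frac{\dot h}{h}\big(g(v,\xi)\pa_r+v_r\xi\big)\,.
$$
The Jacobi field of the variation along $\gamma_-$ and the reflection of the one along $\gamma_+$ agree at both ends, so they coincide. Comparing their initial derivatives gives $\xi=0$, and then $\eta=0$. This proves the claim. The same correspondence of Jacobi fields shows that $d\Pi$ maps vertical vectors, those with $\xi=0$, to vectors of the form $(Pe,e)$.

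Now work in a small coordinate neighborhood of $\Pi(o,v)$. Let $V$ be the image under $\Pi$ of a smooth vertical field. By the continuity of the representation, $V$ has the form $(Pe,e)$ at every point of $\mathcal Z$. Suppose that a closed coordinate ball $\{|p-q|\le\rho\}$ meets $\mathcal Z$ only at a boundary point $p_0$. Lemma \ref{hopf}, with $\varphi=\rho^2-|p-q|^2$, forces $D_P\varphi(p_0)=0$. So $V(p_0)$ is tangent to the ball. By a theorem of Bony \cite[Th\'eor\`eme 2.1]{Bo}, a relatively closed set is invariant under the flow of any Lipschitz field with this tangency property.

Therefore, keeping $o$ fixed, the set
$$
\mathcal V=\{v\in T_oB:\ v_r>0,\ \Pi(o,v)\in\mathcal Z\}
$$
is open. It is also relatively closed in $\{v_r>0,\ u(\exp_ov)>0\}$. By \eqref{grad} and the Gauss lemma, $d(u\circ\exp_o)=-\ell\,d|v|$ on $\mathcal V$. We continue first along the half-sphere through a point of $\mathcal V$, and then along rays. This shows that $\mathcal V$ contains a half-ball $\{v_r>0,\ |v|<\rho\}$ on which $u(\exp_ov)=U(|v|)$, where $U$ is strictly decreasing and $U(\rho)=0$.

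Since $W=0$ on $\mathcal Z$, the same formula holds for all $|v|\le\rho$. So $u=U(d(o,\cdot))$ on the closed geodesic ball of center $o$ and radius $\rho$. As $\Om$ is connected, it is the open ball. Finally, all $(o,v)$ with $v\in\mathcal V$ are balanced, so the sectional curvature is $K(\lambda)$ throughout $\Om$.
\end{proof}

The last proposition replaces both Hopf's boundary lemma and Serrin's corner lemma.

\begin{proposition}\label{corner}
Assume \eqref{nonneg}, and that $W>0$ at the points of $\cK_\lambda$ with $y\in\Om$. Then $W\ge\delta z$ on $\cK_\lambda$ for some $\delta>0$.
\end{proposition}

\begin{proof}
Let $F|_{\cK_\lambda}$ have a local minimum at a point with $y\in\pa\Om$, and assume that $e=-D_yF$ points strictly into $\Om$. By Proposition \ref{key}(a), the vectors $(Pe-\sigma\gamma_-',e)$, $\sigma>0$, are initial velocities of curves in $\cK_\lambda$. So $dF(Pe,e)\ge0$, which implies
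\begin{equation}\label{bd}
|D_xF|\ge|D_yF|\,.
\end{equation}

Suppose that $W$ vanishes at $p_0=(x_0,y_0)\in\cK_\lambda$. Then $x_0,y_0\in\pa\Om$. Apply Lemma \ref{hopf} with $\varphi=u(y)-|p-p_0|^2$, and then \eqref{bd} with $F=W-\ep(e^{A\varphi}-1)$. We get $c(r(x_0))\ge(1+\ep A)\,c(r(y_0))$, which is impossible. Hence $W>0$ on $\cK_\lambda$, and it remains to treat small $z$.

Let $c_0=\min_{\pa\Om}|Du|>0$. We have $d(\cdot,\pa\Om)\le Cu$ in $\bar\Om$. If $(x,y)\in\cK_\lambda$ and $u(x)\le\ep_0z$, with $\ep_0$ small, a point $x^*\in\pa\Om$ nearest to $x$ therefore satisfies $H(x^*)\le H(y)$. Since $c$ is nondecreasing, this gives
\begin{equation}\label{neu}
|Du(x)|^2\le|Du(y)|^2+Cu(x)\qquad\text{if } y\in\pa\Om\text{ and }u(x)\le\ep_0z\,.
\end{equation}

On $\cK_\lambda\cap\{z\le1/A\}$ consider
$$
F=W-\ep\beta\,,\qquad \beta=e^{Mu(y)}\zeta\,,\qquad \zeta=e^{Az}-1\in[Az,2Az]\,.
$$
The constant $M$ is fixed below. Given $M$, we choose $A$ so that $\cL_P\beta>0$, using \eqref{exp} and Lemma \ref{est}. We then take $\ep$ small, and in particular such that $F>0$ on $\{z=1/A\}$. It is enough to show that $F\ge0$.

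By Lemma \ref{est}, $F\to0$ as $z\to0$. So if $F$ is somewhere negative, it has a negative minimum at a point with $0<z<1/A$. By Lemma \ref{barrier}, $y\in\pa\Om$ at that point, and so $0\le u(x)<\ep\zeta$. Let $X=Du+\ep Ae^{Az}DH$, with $z$ frozen at its value there. Then
$$
D_xF=X(x)\,,\qquad -D_yF=X(y)+\ep M\zeta\,Du(y)\,.
$$
For $\ep A$ small we have $g(X,Du)\ge c_0^2/2$ at $y$, so $-D_yF$ points into $\Om$. Moreover $|X|^2-|Du|^2$ has Lipschitz constant at most $C\ep A$. By \eqref{neu} and $d(x,y)\le Cz$,
$$
|D_xF|^2-|D_yF|^2\le Cu(x)+C\ep Az-\ep M\zeta c_0^2\le\ep\zeta\,(C_1-Mc_0^2)\,,
$$
where $C_1$ does not depend on $M$, $A$, $\ep$. For $M>C_1/c_0^2$ this contradicts \eqref{bd}.
\end{proof}

\section{Proof of theorems \ref{main} and \ref{gnn}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Extend $u$ as in section \ref{general} and put $\phi(o,v)=u(\exp_ov)$. The function $Q=(W\circ\Pi)/v_r$ extends continuously to $\{v_r=0\}$, where $Q=-2\,\pa\phi/\pa v_r$. In particular $Q(o,0)=-2u_r(o)$. The sets
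$$
\cP_\mu=\{(o,v)\in\cP:\ r(o)\ge\mu,\ \exp_ov\in\bar\Om\}
$$
are compact, and they are empty for $\mu>\max_{\bar\Om}r$. Let
$$
\lambda=\inf\{\mu>0:\ Q>0\text{ on }\cP_\mu\}\,.
$$
We will use that $\exp$, restricted to $\{r(o)={\rm const}\}$, is a submersion at the points of $\cP$. This is clear for $v=0$. For $v\ne0$, rotations give the directions tangent to the sphere through $y$, and $\gamma_+'(t)$ is transversal to that sphere.

Suppose that $\lambda>0$. Then $W>0$ on $\cK_\mu$ for $\mu>\lambda$, and $u_r<0$ in $\Om\cap\{r>\lambda\}$. Perturbing the representations, we get $W\ge0$ first at the points of $\cK_\lambda$ with $y\in\Om$, and then on all of $\cK_\lambda$. If $W$ vanishes at a point with $y\in\Om$, the theorem follows from Proposition \ref{interior}.

Otherwise, Proposition \ref{corner} and Lemma \ref{est} give $Q\ge\delta>0$ on $\cP_\lambda\cap\{v_r>0\}$, hence on its closure. Consider a point of $\cP_\lambda$ outside this closure. It has $v_r=0$ and $\exp_ov\in\pa\Om$, and no direction tangent to $\{r(o)={\rm const}\}$ increases both $v_r$ and $\phi$. On that hypersurface $d\phi\neq0$, so $d\phi$ is a negative multiple of $dv_r$, and again $Q>0$. Thus $Q>0$ on $\cP_\lambda$. By compactness $Q>0$ on $\cP_\mu$ for some $\mu<\lambda$, a contradiction.

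It remains to consider $\lambda=0$. By Proposition \ref{key}, $u(x)>u(y)$ whenever $y\in\bar\Om$ and $r(x)<r(y)$. Hence $\Om=B_R$ with $R=\max_{\bar\Om}r$. By continuity $u$ is radial, and it is strictly decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gnn}]
Here $\Om=B_R$. On $\cK_\mu$ we have $x\in B_R$, and $W>0$ when $y\in\pa B_R$. We first show that, for any $\mu>0$,
\begin{equation}\label{strong}
W\ge0\text{ on }\cK_\mu\quad\Longrightarrow\quad W>0\text{ on }\cK_\mu\,.
\end{equation}
Suppose that $W$ vanishes at a point where $z=z_0$, and let $\beta=e^{Az}-e^{Az_0}$ with $A$ large. Then $W-\ep\beta$ is positive for $z<z_0$, so it attains a nonpositive minimum in the compact set $\cK_\mu\cap\{z\ge z_0\}$. For small $\ep$ the minimum point has $y\in B_R$. This contradicts Lemma \ref{barrier}, by \eqref{exp} and Lemma \ref{est}.

Let $\lambda=\inf\{\mu>0: W\ge0\text{ on }\cK_\mu\}$, and suppose that $\lambda>0$. By continuity and \eqref{strong}, $W>0$ on $\cK_\lambda$. Let $\beta=e^{Az}-3$, with $A$ so large that $\cL_P\beta>0$ on $\cK_{\lambda/2}$. By compactness there is $\mu\in(\lambda/2,\lambda)$ such that $W>0$ on $\cK_\mu\cap\{z\ge1/A\}$.

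On $\cK_\mu\cap\{z\le1/A\}$ we have $\beta\le e-3<0$. On the same set $W$ is negative somewhere, because $\mu<\lambda$, and $W\to0$ as $z\to0$. So $W/\beta$ attains there a positive maximum $\ep$, at a point with $z<1/A$ and $y\in B_R$. At this point $W-\ep\beta$ has a local minimum equal to zero, against Lemma \ref{barrier}.

Hence $\lambda=0$. By \eqref{strong}, $u(x)>u(y)$ whenever $r(x)<r(y)\le R$, and the theorem follows.
\end{proof}

\section{Proof of theorem \ref{sharp}}\label{examples}

In this section all functions on $S^{n-1}$ are invariant under $O(n-1)$. In this class there is, up to a factor, one spherical harmonic $Y_j$ of each degree $j$. By Schauder theory, the Neumann data of the Dirichlet problems below depend smoothly in $C^{1,\alpha}$ on the parameters and on the boundary graph $\phi\in C^{2,\alpha}(S^{n-1})$. At a ball, the derivative in $\phi$ is a nonzero multiple of the Dirichlet-to-Neumann map plus a constant. So it is symmetric and Fredholm of index zero.

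\begin{proof}[Proof of {\rm(i)}]
Take normal coordinates $\xi$ at a point with $r=r_0$, with $\pa_1=\pa_r$ at that point. Set
$$
g_\ep=g_{ij}(\ep\xi)\,d\xi^id\xi^j\,,\qquad \rho_\ep(\xi)=\frac{r(\ep\xi)-r_0}{\ep}=\xi_1+O(\ep)\,.
$$
The metric $g_\ep$ is Euclidean up to $O(\ep^2)$. For $b\in\R$ and $\phi$ orthogonal to $Y_1$, let $f=n-b\rho_\ep$. Let $u$ solve $\Delta_{g_\ep}u+f=0$ in $\{|\xi|<1+\phi\}$ with zero boundary values.

The map $(\ep,\phi,b)\mapsto u_\nu+1$ vanishes at the origin, where $u=u_0=(1-|\xi|^2)/2$. There its derivative in $\phi$ multiplies $Y_j$ by $j-1$, and its derivative in $b$ is $\xi_1/(n+2)$. The implicit function theorem gives $\phi,b=O(\ep^2)$ such that $u_\nu=-1$. Also $u>0$, since $f>0$ in the domain.

It remains to find the sign of $b$. The tensor
$$
T=du\otimes du-\big(\tfrac12|Du|^2-fu+\tfrac12\big)g_\ep
$$
satisfies $\operatorname{div}T=u\,df$, and $T(\nu,\cdot)=0$ on the boundary. Testing with $\pa_1$ gives
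$$
b\int u\,\pa_1\rho_\ep=\frac12\int T^{ij}\,\pa_1(g_\ep)_{ij}\,.
$$
For $\ep=0$ one checks that $T_{ij}=\pa_i\pa_j\chi-\Delta\chi\,\delta_{ij}$, where $\chi=u_0^2/2$ vanishes on the unit sphere together with its gradient. As $\pa_1g_\ep=O(\ep^2)$, the right-hand side equals
$$
\frac12\int_{|\xi|<1}\chi\,\pa_1\big(\pa_i\pa_j(g_\ep)_{ij}-\Delta(g_\ep)_{ii}\big)+O(\ep^4)=\frac{\ep^3}2\dot S(r_0)\int_{|\xi|<1}\chi+O(\ep^4)\,.
$$
Here we used that the expression in parentheses is the scalar curvature of $g_\ep$, up to $O(\ep^4)$ in $C^1$. So $b>0$ for small $\ep>0$.

Scaling back, we solve \eqref{pb} with $f=n-b(r-r_0)/\ep$ and $c=\ep$, in a small domain where $\dot S>0$. For $n=2$ we have $S=2K$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $h=\sinh r$. Let $u$ solve $\Delta u=n\cosh r$ in $\{r<R+\phi\}$ with zero boundary values. The map $(R,\phi)\mapsto u_\nu-\sinh R$ vanishes for $\phi=0$, where $u=\cosh r-\cosh R$. There its derivative in $\phi$ multiplies $Y_j$ by
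$$
\sigma_j(R)=\cosh R-m_j(R)\,,\qquad m_j=h\,\dot w_j/w_j\,,
$$
where $w_j(r)Y_j$ is harmonic and regular at $O$. We have $m_j(0)=j$ and
$$
h\dot m_j=j(j+n-2)-m_j^2-(n-2)\dot h\,m_j\,,
$$
so $0=m_0<m_1<m_2<\cdots$. Differentiating this equation shows that $h\dot m_j$ decreases wherever it is positive. Since it vanishes at $r=0$, we get $\dot m_j\le0$.

Hence, for $j\ge2$, the function $\sigma_j$ has positive derivative and goes from $1-j$ to $+\infty$. At its zero $R_j$ the kernel of the linearization is spanned by $Y_j$, and the eigenvalue crosses zero with nonzero speed. The theorem on bifurcation from a simple eigenvalue \cite[Theorem 1.7]{CR} yields solutions with $\phi=\ep Y_j+o(\ep)$ and $R\to R_j$ as $\ep\to0$. For small $\ep\ne0$ these domains are not geodesic balls, because the graphs of nearby geodesic spheres involve, to first order, only $Y_0$ and $Y_1$.
\end{proof}

\end{document}
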